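\documentclass[aps,prl,twocolumn,amssymb,amsmath]{revtex4}

\begin{document}
\title{Free surfaces, healing layers, and the Casimir force in superfluid films}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wetting films of $^{4}$He are thinner in the superfluid phase than in the normal one. The standard explanation is that surface fluctuations raise the Casimir force of the Goldstone modes by a factor of $11/4$. We show that this factor results from counting the surface modes twice: in a thick film it equals one, for any passive surface dynamics. We then calculate the corrections to this limit. Capillary waves do add to the force, but only about two parts in $10^4$. The healing layers add far more, and lead to a relation with no adjustable parameter, in which the force varies as the inverse cube of the superfluid mass per unit area. Part of the measured thinning remains unexplained.
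\end{abstract}

\maketitle

A fluctuating field confined between two walls exerts a force on them. Casimir discovered this effect for the electromagnetic vacuum\cite{casimir}, and Fisher and de Gennes for a fluid at its critical point\cite{fisher}. It also occurs throughout any phase with a broken continuous symmetry, whose Goldstone modes supply the necessary long-ranged correlations\cite{li,reviews}. At a separation $d$ the force per unit area is written as $F=\vartheta k_BT/d^3$. For a single Goldstone mode between rigid plates, Li and Kardar\cite{li} found the universal amplitude
\begin{equation}
\vartheta_G=-\frac{\zeta(3)}{8\pi}\approx-0.048 .
\label{thetaG}
\end{equation}

The best studied realization is a wetting film of $^4$He, whose thickness responds to the force. Garcia and Chan\cite{garcia}, and later Ganshin {\it et al.}\cite{ganshin}, observed a deep dip in the thickness just below the $\lambda$-point, which has since been reproduced by simulations of XY films\cite{hucht,vasilyev,hasenbusch}. They also found that the film does not regain its normal thickness on further cooling. Down to 2.13~K it stays about 2~\AA\ thinner, corresponding to $\vartheta=-0.30\pm0.10$\cite{ganshin}.

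A wetting film, however, has a free surface. Zandi, Rudnick, and Kardar (ZRK)\cite{zrk} argued that the superflow accompanying ripples on this surface produces a second force, of amplitude $\frac74\vartheta_G$, for a total of $\frac{11}{4}\vartheta_G\approx-0.13$. This has remained the standard prediction for helium. It has been invoked to account for the difference between experiments and simulations with rigid boundaries\cite{vasilyev,hasenbusch}, and in the analysis of later measurements\cite{abraham,huang}.

Here, we determine the force on a film with a free surface, both at large thickness and in the approach to that limit. We first show that the factor of $11/4$ counts one set of modes twice. The limiting amplitude is $\vartheta_G$, whatever the dynamics of the surface, the vapor, or the substrate. We then go beyond the harmonic approximation, and obtain
\begin{eqnarray}
\frac{\vartheta}{\vartheta_G}&=&\left(\frac{d}{d-D}\right)^{3}
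+\frac{3k_BT}{\pi\sigma d^2}\ln\frac{\xi_\parallel}{d}\nonumber\\
&&+\frac{105\,\zeta(5)}{8\pi\,\zeta(3)}\,\frac{\alpha\,\xi^3}{d^3}\ln\frac{d}{\xi}+\cdots .
\label{main}
\end{eqnarray}
In this expression $\sigma$ is the surface tension, $\xi_\parallel$ is the capillary length of the film, and $\xi=m^2k_BT/\hbar^2\rho_s$, where $m$ is the atomic mass and $\rho_s$ the bulk superfluid density. The length $D$ is fixed by the superfluid mass per unit area of a thick film, which is $\rho_s(d-D)$. The number $\alpha$ describes the depletion of $\rho_s$ by a flow. Each of these quantities can be measured independently of the force. The second term is the actual contribution of surface fluctuations, and it is ten thousand times smaller than $7/4$. The first term can exceed unity by a factor of two or more in the range of the experiments.

Several ingredients of our argument have precedents. The sum over imaginary frequencies follows Dzyaloshinskii, Lifshitz, and Pitaevskii\cite{dlp}, and bounds based on passivity are known for mirrors\cite{passive}. An effective thickness is familiar as a correction to scaling in critical films\cite{capehart,hasenbusch}, and effective theories of Goldstone modes have long been used to organize finite-size and boundary effects\cite{eft}. The closest results on the approach to $\vartheta_G$ concern the O($n$) model with rigid surfaces at $n=\infty$, where the correction decays as $(\ln d)/d$\cite{largen}. Analytic work on helium has concentrated on the dip\cite{dohm}, or has added the constant $\vartheta_G$ to terms that decay exponentially\cite{biswas}. We know of no earlier derivation of Eq.~(\ref{main}), or notice of the double counting.

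Let the substrate be at $z=0$ and the surface at $z=d+h(\vec R)$. For each lateral wave vector $\vec q$, ZRK expand the phase $\phi$ of the order parameter in bulk modes $\phi_b\propto\cos(n\pi z/d)$, and a surface mode $\phi_s\propto\cosh qz$. They add the two free energies, on the grounds that $\nabla^2\phi_s=0$ eliminates the cross term in the kinetic energy. Integration by parts, however, leaves
\begin{equation}
\int d^3x\,\nabla\phi_b^*\cdot\nabla\phi_s=\int d^2R\;\phi_b^*\,\partial_z\phi_s\Big|_{z=d},
\end{equation}
and neither factor on the right vanishes. In fact $\phi_s$ is itself a superposition of the bulk modes,
\begin{equation}
\frac{\cosh qz}{q\sinh qd}=\frac1d\sum_{n=-\infty}^{\infty}\frac{(-1)^n\cos(n\pi z/d)}{q^2+(n\pi/d)^2}.
\end{equation}
The kinetic energy of the tail of this series tends to zero, so the integral over $\phi_b$ already includes the surface mode.

The modes that are independent of $\phi_s$ are those that {\em vanish} at $z=d$, namely $\cos[(n+\frac12)\pi z/d]$. The product of their eigenvalues is proportional to $\cosh qd$, whereas that of the original set is proportional to $q\sinh qd$. The surface mode contributes the factor $q\tanh qd$ found by ZRK. The correct decomposition is therefore\cite{gluing}
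\begin{equation}
\ln(q\sinh qd)=\ln(\cosh qd)+\ln(q\tanh qd).
\label{split}
\end{equation}
To obtain forces we apply $-\frac12k_BT\int d^2q\,(2\pi)^{-2}\,\partial_d$ and discard the bulk pressure. The integrals $\int_0^\infty s^2ds/(e^s\mp1)$ equal $2\zeta(3)$ and $\frac32\zeta(3)$, so in units of $\vartheta_G$ Eq.~(\ref{split}) reads $1=-\frac34+\frac74$. The value $11/4$ arises when the last term is added to the left hand side, which already contains it.

To make sure that no dynamical effect has been missed, we now solve the quantum problem of a uniform compressible superfluid, of density $\rho$ and sound speed $c$, without dividing the modes at all. The velocity potential $\psi=\hbar\phi/m$ is conjugate to the density fluctuation $\delta\rho$ in the interior, and to the excess mass $\rho h$ at the surface\cite{zakharov}. The harmonic Lagrangian in imaginary time $\tau$ is
\begin{eqnarray}
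L&=&\int d^3x\left[i\,\delta\rho\,\partial_\tau\psi+\frac\rho2(\nabla\psi)^2+\frac{c^2}{2\rho}\delta\rho^2\right]\label{lagr}\\
&&+\int d^2R\left[i\rho h\,\partial_\tau\psi|_{z=d}+\frac{\rho f}{2}h^2+\frac\sigma2(\nabla h)^2\right],\nonumber
\end{eqnarray}
where $f$ is the restoring acceleration of the surface\cite{vdw}. Its equations of motion describe both sound and ripples. After the Gaussian integrals over $\delta\rho$ and $h$, the component of $\psi$ with wave vector $\vec q$ and frequency $\omega_n=2\pi nk_BT/\hbar$ has an action proportional to
\begin{equation}
\int_0^d dz\left(|\partial_z\psi|^2+\kappa^2|\psi|^2\right)+b_1|\psi(0)|^2+b_2|\psi(d)|^2 .
\label{robin}
\end{equation}
Here $\kappa^2=q^2+\omega_n^2/c^2$ and $b_i=\rho\,\omega_n^2\chi_i$, where $\chi_i$ is the outward displacement of boundary $i$ per unit pressure. In Eq.~(\ref{lagr}), $\chi_1=0$ and $\chi_2=1/(\rho f+\sigma q^2)$.

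An elastic substrate, or the inertia and viscosity of a vapor, only changes the functions $\chi_i(q,i\omega_n)$. Two properties hold for any such passive surroundings. First, the Kramers--Kronig relation expresses $\chi_i$ at imaginary frequency as a positive integral of the dissipation, so that $b_i\ge0$. Second, a displacement couples to $\psi$ only through $\partial_\tau\psi$, so that $b_i=0$ at $n=0$.

The determinant of the quadratic form (\ref{robin}) follows from the Gel'fand--Yaglom formula\cite{gy}. It is proportional to $\psi'(d)+b_2\psi(d)$, evaluated on the solution $\psi=\cosh\kappa z+(b_1/\kappa)\sinh\kappa z$ that satisfies the boundary condition at the substrate. This gives
\begin{equation}
\frac{(\kappa+b_1)(\kappa+b_2)}{2\kappa}\,e^{\kappa d}\left(1-r_1r_2e^{-2\kappa d}\right),
\end{equation}
with reflection coefficients $r_i=(\kappa-b_i)/(\kappa+b_i)$. The prefactors contribute only to the volume and surface free energies. The remaining free energy per unit area is
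\begin{equation}
W=\frac{k_BT}{2}\sum_{n=-\infty}^{\infty}\int\frac{d^2q}{(2\pi)^2}\ln\left(1-r_1r_2e^{-2\kappa d}\right).
\label{lifshitz}
\end{equation}
We take $F=-\partial W/\partial d$, and set $s=2\kappa d$ and $y=4\pi k_BTd/\hbar c$. Since $r_1=r_2=1$ at $n=0$,
\begin{equation}
\vartheta=\vartheta_G-\frac1{8\pi}\sum_{n=1}^\infty\int_{ny}^\infty\frac{r_1r_2\,s^2\,ds}{e^s-r_1r_2}.
\label{exact}
\end{equation}
Passivity implies $|r_i|\le1$, so each integrand is at most $s^2e^{-s}/(1-e^{-y})$ in magnitude. A given $s$ occurs in at most $s/y$ of the integrals, and therefore
\begin{equation}
|\vartheta-\vartheta_G|\le\frac{y^3+3y^2+6y+6}{8\pi y\,(e^y-1)} .
\label{bound}
\end{equation}
Equations~(\ref{exact}) and (\ref{bound}) are exact for the harmonic film, and the bound is independent of all properties of the boundaries. For a 400~\AA\ film at 2~K, $y$ is about 600. No choice of surface dynamics can then produce an amplitude measurably different from $\vartheta_G$.

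The coefficient $7/4$ does have a physical meaning, but at much lower temperatures. Consider a rigid substrate, and let $\sigma/\rho c^2d$ and $fd/c^2$ tend to zero at fixed $y$. (For the films of interest they are of order $10^{-3}$ and $10^{-6}$.) Then $r_2\to-1$ for every $n\neq0$, and the above estimate allows us to take the limit term by term:
\begin{equation}
\vartheta=\vartheta_G+\frac1{8\pi}\sum_{n=1}^\infty\int_{ny}^\infty\frac{s^2\,ds}{e^s+1}.
\label{crossover}
\end{equation}
For small $y$ the Euler--Maclaurin formula gives $7\pi^4/120y-\frac34\zeta(3)+O(y^3)$ for the sum, and hence
\begin{equation}
F\simeq\frac{7\pi^2\hbar c}{3840\,d^4}+\frac74\,\vartheta_G\frac{k_BT}{d^3}.
\end{equation}
In this regime the ripples are classical, while the phonons are frozen out and leave only the zero-point repulsion characteristic of unlike boundaries\cite{boyer}. As $y$ increases, Eq.~(\ref{crossover}) decreases monotonically to $\vartheta_G$. It changes sign once, at $y\approx2.7$, which is about 10~mK for a 400~\AA\ film.

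Near the $\lambda$-point we must also allow for the normal fluid. The nonzero frequencies $\omega_n$ are now microscopic, and only static fluctuations are long-ranged. In the two-fluid description\cite{hm,putterman}, these are weighted by the kinetic energy $\frac12\rho_sv_s^2+\frac12\rho_nv_n^2$, together with a positive quadratic form in the fluctuations of density and entropy. The normal velocity, density, and entropy are locally fluctuating variables, and integrating over them gives only volume and surface terms. Viscosity and heat conduction do not appear in the weight. Thus second sound supplies no additional force at equilibrium, nor can its damping generate one, as was suggested in Ref.~\cite{abraham}. We are left with the static fields $\phi$ and $h$. Time reversal, $\phi\to-\phi$, forbids a bilinear coupling between them.

Any excess over $\vartheta_G$ must therefore come from the structure of the boundaries, or from anharmonic terms. We calculate both as an asymptotic expansion for thick films, under the usual assumption that the long-wavelength Hamiltonian is local\cite{eft}. Vortices as large as the film cost a free energy that grows at least as $d/\xi$, and do not contribute at any order, while small vortex loops are included in the coefficients. For a flat film,
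\begin{eqnarray}
\frac{\cal H}{k_BT}&=&\frac1{2\xi}\int d^3x\left[(\nabla\phi)^2-\frac{\alpha\xi^2}{2}(\nabla\phi)^4\right]\label{eft}\\
&&-\frac1{2\xi}\sum_{i=1}^2\int d^2R\left[\ell_i(\nabla_\parallel\phi)^2-w_i(\nabla_\parallel^2\phi)^2\right],\nonumber
\end{eqnarray}
where the last line is evaluated on the two boundaries. The coefficient $\alpha$ is defined by the bulk mass current, $\rho_sv_s[1-\alpha(m\xi v_s/\hbar)^2]$.

This list of terms is complete to relative order $d^{-3}$. Symmetry allows only even powers of $\phi$, each carrying at least one derivative. Terms containing $\nabla^2\phi$, or $\partial_z\phi$ on a boundary, vanish by the lowest order field equations, and can be removed by redefining $\phi$. After integration by parts, this eliminates all other quadratic terms in the bulk. It leaves only lateral derivatives on the boundaries, and these come in pairs. On the scale of the film $\phi^2\sim\xi/d$ and $\nabla\sim1/d$, so $\ell_i$ enters at relative order $d^{-1}$, and $w_i$ and $\alpha$ at $d^{-3}$. Quartic boundary terms and all the rest enter at $d^{-4}$ or beyond. In particular, there is no independent coefficient at order $d^{-2}$.

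The quadratic part of Eq.~(\ref{eft}) has the form (\ref{robin}), with $\kappa=q$ and $b_i=-\ell_iq^2+w_iq^4$. (A negative $b_i$ is now possible, because the nominal thickness includes layers of reduced stiffness.) At small $q$,
\begin{equation}
\ln r_i=2\ell_iq+\left(\tfrac23\ell_i^3-2w_i\right)q^3+O(q^5).
\end{equation}
The linear term shifts $d$ in Eq.~(\ref{lifshitz}), and there is no quadratic term. With $D=\ell_1+\ell_2$, the $n=0$ term is thus
\begin{equation}
W_0=-\frac{\zeta(3)\,k_BT}{16\pi\,(d-D)^2}+O(d^{-5}).
\label{W0}
\end{equation}
The same length controls the response to a uniform flow. Inserting $\phi=\vec Q\cdot\vec R$ in Eq.~(\ref{eft}) gives a cost per unit area of $(d-D)Q^2/2\xi$ at small $Q$, so the superfluid mass per unit area is $\rho_s(d-D)$. This establishes the first term of Eq.~(\ref{main}). Short-wavelength fluctuations and fine roughness renormalize $\ell_i$, but they do so in the same way for the force and for the flow.

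The result can be checked in Ginzburg--Pitaevskii theory\cite{gp}, where the order parameter vanishes at a wall and the local stiffness is proportional to $S(z)=\tanh^2(z/\ell)$. The missing superfluid thickness is $\int_0^\infty(1-S)\,dz=\ell$. The phase equation $\partial_z(S\,\partial_z\phi)=q^2S\phi$ has the regular solution
\begin{equation}
\phi=\cosh qz-q\ell\coth(z/\ell)\sinh qz .
\end{equation}
Far from the wall, this is precisely the solution with $b_1=-\ell q^2$.

To first order, the quartic term in Eq.~(\ref{eft}) requires the matrix $G_{jk}=\langle\partial_j\phi\,\partial_k\phi\rangle$, less its bulk value, which is absorbed in $\rho_s$. The propagator is a sum of terms $\xi/4\pi r$ over images at $\pm z+2nd$. Differentiating it, we find that $G$ is diagonal, with
\begin{equation}
G_{xx}=G_{yy}=\frac{\xi}{4\pi}(A+B),\qquad G_{zz}=\frac{\xi}{2\pi}(B-A),
\end{equation}
where $A=\zeta(3)/4d^3$ and $B=\sum_n|2z+2nd|^{-3}$. Wick's theorem gives $\langle(\nabla\phi)^4\rangle=({\rm tr}\,G)^2+2\,{\rm tr}\,G^2$, so that
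\begin{equation}
W_\alpha=-\frac{\alpha\xi^3k_BT}{64\pi^2}\int_0^d dz\left(28B^2-8AB+12A^2\right).
\label{quartic}
\end{equation}
Near the substrate,
\begin{equation}
8B=\frac1{z^3}+\frac{2\zeta(3)}{d^3}+\frac{12\zeta(5)z^2}{d^5}+\cdots,
\end{equation}
and similarly near the other boundary. The $z^{-6}$ term in Eq.~(\ref{quartic}) renormalizes the surface tension, and the $z^{-3}d^{-3}$ term renormalizes $\ell_i$. There remains a term $21\zeta(5)/(2d^5z)$ from each boundary. Cutting it off at $z\sim\xi$, we obtain
\begin{equation}
W_\alpha=-\frac{21\,\zeta(5)}{64\pi^2}\,\frac{\alpha\xi^3k_BT}{d^5}\ln\frac d\xi+O(d^{-5}),
\label{Walpha}
\end{equation}
whose derivative is the third term of Eq.~(\ref{main}). A change of the cutoff is absorbed in $w_i$.

We now let the surface fluctuate. By Laplace's equation, the absence of flow through $z=d+h$ is equivalent to
\begin{equation}
\partial_z\phi\,|_{z=d}=\nabla_\parallel\cdot\int_d^{d+h}dz\,\nabla_\parallel\phi .
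\end{equation}
Because the left hand side is of order $h$, the right hand side equals $\nabla_\parallel\cdot(h\nabla_\parallel\phi)|_{z=d}$ up to terms of order $h^3$. This is the boundary condition of a flat surface carrying the extra energy
\begin{equation}
V=\frac{k_BT}{2\xi}\int d^2R\;h\,(\nabla_\parallel\phi)^2 .
\end{equation}
The interaction between two boundaries depends on each only through its reflection matrix\cite{scattering}, so we may use $V$ through second order.

We take $d$ to be the mean thickness, and the first cumulant of $V$ then vanishes. The second involves the surface correlations
\begin{equation}
\langle|\phi_{\vec k}|^2\rangle=\frac{\xi\coth kd}{k},\qquad
\langle|h_{\vec q}|^2\rangle=\frac{k_BT}{\sigma(q^2+\xi_\parallel^{-2})},
\end{equation}
where $\xi_\parallel^2=\sigma/\rho f$. After subtracting its value for an isolated surface, we have
\begin{equation}
W_h=-\frac{(k_BT)^2}{4\sigma}\!\int\!\frac{d^2k\,d^2p}{(2\pi)^4}\frac{(\vec k\cdot\vec p\,)^2}{kp}\,
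\frac{\coth kd\,\coth pd-1}{|\vec k-\vec p\,|^2+\xi_\parallel^{-2}} .
\end{equation}
By symmetry we can integrate over $k=xp<p$ and double the result. If $\theta$ is the angle between the two vectors, the angular average of $\cos^2\theta/|\vec k-\vec p\,|^2$ is $(1+x^2)/[2p^2(1-x^2)]$. For $\xi_\parallel\gg d$, the capillary length matters only near $k=p$, where it replaces $p-k$ by $[(p-k)^2+\xi_\parallel^{-2}]^{1/2}$. This is equivalent to stopping the integral at $p-k=1/(2\xi_\parallel)$. With a microscopic cutoff $\Lambda$,
\begin{eqnarray}
W_h&=&-\frac{(k_BT)^2}{16\pi^2\sigma}\int_0^\Lambda p^3dp\int_0^{1-1/(2p\xi_\parallel)}\!dx\,\frac{x^2(1+x^2)}{1-x^2}\nonumber\\
&&\times\left[\coth(xpd)\coth(pd)-1\right].
\label{Wh}
\end{eqnarray}

At large $p$ and fixed $k$, Eq.~(\ref{Wh}) contains $\int^\Lambda dp\,(p^2+k^2)/(p^2-k^2)$, which grows as $\Lambda$ with no logarithm. The divergent part is $-\zeta(3)(k_BT)^2\Lambda/32\pi^2\sigma d^3$. By Eq.~(\ref{W0}) it simply adds $k_BT\Lambda/4\pi\sigma$ to $\ell_2$, and is included in the measured $D$. The region $x\to1$ produces a logarithm, with the coefficient $\int_0^\infty p^3dp/\sinh^2pd=3\zeta(3)/2d^4$. What remains is a convergent integral depending only on $d$. Hence
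\begin{equation}
W_h=-\frac{3\,\zeta(3)\,(k_BT)^2}{32\pi^2\sigma d^4}\left(\ln\frac{\xi_\parallel}{d}+C\right),
\label{Whfinal}
\end{equation}
where $C$ is a pure number\cite{constant}. Differentiation gives the second term of Eq.~(\ref{main}). The terms omitted from that equation are the non-logarithmic parts of the last two corrections, and higher orders in $\xi/d$ and $k_BT/\sigma d^2$.

The logarithm in Eq.~(\ref{Whfinal}) can be checked independently. It comes from ripples much longer than $d$, for which the film is locally flat. It must therefore equal $\frac12W_0''(d)\langle h^2\rangle$, with $\langle h^2\rangle=(k_BT/2\pi\sigma)\ln(\xi_\parallel/d)$, and it does. The same reasoning suggests that ripples remain a small correction at and just below the $\lambda$-point, a question raised by ZRK, although we have derived this only for $d\gg\xi$.

To compare with experiment, we use the balance of chemical potentials for a film at a height $H$ above the reservoir\cite{garcia,zrk},
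\begin{equation}
\frac{\gamma}{d^3(1+d/d_{1/2})}+\frac{k_BTv}{d^3}\,\vartheta=mgH .
\end{equation}
On copper $\gamma/k_B=2600$~K\,\AA$^3$ and $d_{1/2}=193$~\AA, and the atomic volume is $v=45.8$~\AA$^3$. For the 423~\AA\ film considered by ZRK, linearization gives a change in thickness $\Delta d\approx14\,\vartheta$~\AA. The limiting thinning is thus 0.7~\AA. With $k_BT/\sigma\approx10$~\AA$^2$ and $\xi_\parallel\approx1~\mu$m, the capillary term in Eq.~(\ref{main}) is $2\times10^{-4}$, and changes the thickness by about $10^{-4}$~\AA.

The healing layers are much more important. Third sound measurements are conventionally fitted with a length $D$ whose temperature-dependent part is proportional to $T\rho/\rho_s$, and close to $\xi$\cite{scholtz,putterman}. For a rough estimate we extrapolate this to the critical region, setting $D=\xi\approx3.4\,(1-T/T_\lambda)^{-0.67}$~\AA. The first term of Eq.~(\ref{main}) then reaches $11/4$ at $d\approx3.5\,\xi$, about 10~mK below $T_\lambda$ for the same film, although the expansion is only semiquantitative there. An enhancement of the size sought by ZRK thus occurs without any surface modes. It is not a plateau, but decays slowly, as $3D/d$, on cooling.

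This does not account for all of the data. At $d\approx4\xi$ our estimate is $\vartheta\approx-0.11$, while the data of Garcia and Chan give about $-0.19$, and grow again in magnitude at lower temperatures\cite{hasenbusch}. For the 238--340~\AA\ films of Ganshin {\it et al.} at 2.13~K we estimate $-0.09$ to $-0.07$, about two quoted errors from the measured value. We have no explanation for the remainder. Our results show that equilibrium fluctuations of the surface are far too weak to supply it.

In conclusion, a free surface does not change the universal Casimir amplitude of a thick superfluid film. The momentum of a ripple is the boundary value of the phase, and its fluctuations are already among the Goldstone modes. Ripples affect the force only through anharmonic terms, which are very small. The main correction comes from the healing layers, and is fixed through second order in $\xi/d$ by the superfluid mass of the film. This relation can be tested by measuring the thickness and the third sound speed of the same film, as was done close to the transition in Ref.~\cite{abraham}, or by comparing the force with the helicity modulus in simulations. The latter would also determine the universal ratio $D/\xi$, and with it the leading low-temperature tail of the critical Casimir scaling function.

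\begin{thebibliography}{99}
\bibitem{vdw} As in Ref.~\cite{zrk}, we represent the van der Waals interaction by a potential acting on the surface, whose curvature sets $f$. The dependence of $f$ on $d$ gives the usual smearing of that potential by capillary waves. This occurs in the normal phase as well, and we count it as part of the van der Waals force. We neglect the compression of the liquid by the substrate, except in a boundary layer whose effect is included in $D$.
\bibitem{constant} Let $M(x)=\int_0^\infty u^3[\coth(xu)\coth u-1]\,du$. Subtracting the pole at $x=1$ in Eq.~(\ref{Wh}), and using $\int_0^\infty u^a\,du/\sinh^2u=2^{1-a}\Gamma(a+1)\zeta(a)$, gives
\begin{eqnarray*}
C&=&\frac{\Gamma'(4)}{\Gamma(4)}+\frac{\zeta'(3)}{\zeta(3)}\\
&&+\,{\rm f.p.}\!\int_0^1\!dx\left[\frac{x^2(1+x^2)}{1-x^2}\frac{M(x)}{M(1)}-\frac1{1-x}\right].
\end{eqnarray*}
The finite part (f.p.) discards the divergence due to the $x^{-2}$ term at the origin, which is the piece absorbed in $D$.
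\end{thebibliography}

\end{document}
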